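\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ellhat}{\hat\ell}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hgt}{\mathrm{ht}}

\begin{document}
\title{Spheres and shellings of Hecke atoms in twisted Coxeter systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
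The Hecke atoms of a twisted involution $y$ are the solutions of $(v^{-1})^*\circ v=y$, where $\circ$ is the Demazure product. We show that in every twisted Coxeter system they form the face poset of a regular CW complex whose vertices are the atoms of $y$. We prove that the closed cells are lexicographically shellable whenever the group has no parabolic subgroup of type $E_8$, $F_4$, or $H_4$. There are two applications to arbitrary flag varieties: the Schubert classes with nonzero square index the cells of a sphere, and the union of the Schubert varieties indexed by the atoms of a twisted involution is Cohen--Macaulay.
\end{abstract}

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank, with length function $\ell$, Bruhat order $\leq$, and Demazure product $\circ$. Fix an automorphism $*$ of $W$ which preserves $S$ and has order at most two. We abbreviate $\bar v=(v^{-1})^*$, so that the set of \emph{twisted involutions} is $\I_*=\{y\in W:\bar y=y\}$. The map
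\[ \pi:W\to\I_*,\qquad \pi(v)=\bar v\circ v \]
is surjective and order-preserving. For $y\in\I_*$ put
\[ \cB_*(y)=\{v\in W:\pi(v)=y\}\qquad\text{and}\qquad \cU_*(y)=\{v\in W:\pi(v)\geq y\}. \]
The elements of $\cB_*(y)$ are the \emph{Hecke atoms} of $y$. The shortest ones are the \emph{atoms}; they form a set $\cA_*(y)$, and we write $\ellhat(y)$ for their length. Reduced words of atoms are the \emph{involution words} of $y$, first studied by Richardson and Springer \cite{RS}. Reduced words of Hecke atoms are the \emph{involution Hecke words}.

Much of what is known about these objects concerns connectivity. Hamaker, Marberg, and Pawlowski \cite{HMP} found moves linking all Hecke atoms of an involution in a symmetric group. Marberg \cite{M} determined moves linking the involution words in finite and affine types, and Hansson and Hultman \cite{HH} showed that the same moves suffice in general. We show here that the Hecke atoms carry a higher-dimensional structure.

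\begin{example}
Let $W=S_4$, $*=\id$, and $y=4321$. The atoms are $s_1s_3s_2s_1$, $s_2s_1s_3s_2$, and $s_1s_2s_3s_2$. The other Hecke atoms are the three permutations of length five and $y$ itself. In Bruhat order, these seven elements are the faces of a triangle.
\end{example}

The topology of $\I_*$ itself has a longer history. Incitti \cite{Inc} proved that $\I_\id$ is EL-shellable in the classical Weyl groups, and conjectured that its intervals are EL-shellable in every Coxeter group. The main general result is the following.

\begin{theorem}[Hultman \cite{H1,H2}]\label{hultman-thm}
The Bruhat order on $\I_*$ is graded by $\ellhat$. The order complex of each open interval $(y,z)$ in $\I_*$ is a PL sphere of dimension $\ellhat(z)-\ellhat(y)-2$.
\end{theorem}

Our first result describes the fibers of $\pi$. It follows quickly from Theorem~\ref{hultman-thm}, once the fibers are recognized inside the twisted involutions of a larger group.

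\begin{theorem}\label{sphere-thm}
Let $y\in\I_*$.
\begin{enumerate}
\item[(a)] If $w\in\cB_*(y)$, then the order complex of $\{v\in\cB_*(y):v<w\}$ is a PL sphere of dimension $\ell(w)-\ellhat(y)-1$. Hence $\cB_*(y)$ is the face poset of a regular CW complex with vertex set $\cA_*(y)$.
\item[(b)] If $w\in\cU_*(y)$, then the subcomplex $\{v\in\cB_*(y):v\leq w\}$ is acyclic over $\mathbb Z$.
\end{enumerate}
\end{theorem}

Shellability takes more work. Let $*$ act on the geometric representation by $\alpha_s\mapsto\alpha_{s^*}$, and call a root $\beta$ \emph{real} for $y$ if $(y\beta)^*=-\beta$. The reflections in the real roots generate a finite Coxeter group $W_y$. Our main theorem is as follows.

\begin{theorem}\label{main-thm}
Let $y\in\I_*$, and assume that $W_y$ has no component of type $E_8$, $F_4$, or $H_4$. Then for every $w\in\cU_*(y)$ the poset
\[ \{\hat 0\}\cup\{v\in\cU_*(y):v\leq w\} \]
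is graded and CL-shellable.
\end{theorem}

A finite subgroup of $W$ lies in a conjugate of a finite standard parabolic subgroup. The hypothesis therefore holds for all $*$ and $y$ if $W$ has no parabolic subgroup of type $E_8$, $F_4$, or $H_4$. This covers the classical finite and affine types, as well as $E_6$, $E_7$, $\tilde E_6$, $\tilde E_7$, $\tilde G_2$, and $H_3$.

When $*$ exchanges two copies of a finite Weyl group and $y$ is the longest element, $\cB_*(y)$ is the face poset of a totally nonnegative flag variety, which was shelled by Williams \cite{Wil}. From that paper, and from Hersh and Kenyon's work on electrical networks \cite{HK}, we borrow the idea of placing the labels at $\hat0$ in the middle of a reflection order. Enlarging the Coxeter group by one generator is a familiar device in total positivity; see, for example, \cite{BH}.

We give two applications. Let $G/B$ be a complex flag variety with Weyl group $W$ and longest element $w_0$. Write $X^v$ for the opposite Schubert variety of codimension $\ell(v)$, and $\sigma_v$ for its cohomology class.

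\begin{corollary}\label{square-cor}
Let $\cJ=\{u\in W:\sigma_u^2\neq0\}$ and $d=\frac12\left(\ell(w_0)-\dim\ker(w_0+1)\right)$. In Bruhat order, $\cJ\setminus\{1\}$ is the face poset of a regular CW sphere of dimension $d-1$. Its order complex is shellable if $G$ has no factor of type $E_8$ or $F_4$.
\end{corollary}

In particular, every maximal element of $\cJ$ has length $d$, and every element of $\cJ$ of length $d-1$ lies below exactly two maximal ones.

\begin{corollary}\label{cm-cor}
For any $G$, $*$, and $y\in\I_*$, the reduced scheme $Y=\bigcup_{a\in\cA_*(y)}X^a$ is Cohen--Macaulay. There is an exact sequence
\[ 0\to\cO_Y\to\mathcal C^0\to\mathcal C^1\to\cdots\qquad\text{where}\qquad
\mathcal C^i=\bigoplus_{\substack{v\in\cB_*(y)\\ \ell(v)=\ellhat(y)+i}}\cO_{X^v}. \]
Thus $[\cO_Y]=\sum_{v\in\cB_*(y)}(-1)^{\ell(v)-\ellhat(y)}[\cO_{X^v}]$ in $K$-theory.
\end{corollary}

Brion \cite{Br} proved Cohen--Macaulayness for the unions of Schubert varieties that arise by degenerating multiplicity-free subvarieties. Sums of this kind appear for symplectic orbit closures in \cite{MP}. Corollary~\ref{cm-cor} does not require a degeneration.

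Our methods do not settle Incitti's conjecture, and they leave three types open in Theorem~\ref{main-thm}. By Theorem~\ref{reduction-thm}, the following would be implied by one finite verification in each of those types.

\begin{conjecture}
Theorem~\ref{main-thm} holds with no hypothesis on $W_y$.
\end{conjecture}

Section~\ref{prelim-sect} collects background. Section~\ref{sphere-sect} proves Theorem~\ref{sphere-thm} and the corollaries. Section~\ref{sweep-sect} reduces Theorem~\ref{main-thm} to a problem about the longest element of $W_y$, which we solve by induction on rank in Sections~\ref{coset-sect} and~\ref{proof-sect}.

\section{Preliminaries}\label{prelim-sect}

Our reference for Coxeter groups and posets is \cite{BB}. Let $V$ be the geometric representation and $\Phi=\Phi^+\sqcup\Phi^-$ its root system. Write $t_\alpha$ for the reflection in $\alpha\in\Phi$, and $\hgt$ for the linear functional equal to $1$ on each simple root.

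One has $z\leq p\circ q$ if and only if $z=p'q'$ for some $p'\leq p$ and $q'\leq q$. For $s\in S$, one has $u\leq z\circ s$ if and only if $\min(u,us)\leq z$. When $W$ is finite, multiplication by $w_0$ reverses Bruhat order, so
\begin{equation}\label{w0-eq}
p\circ q=w_0\quad\Longleftrightarrow\quad p^{-1}w_0\leq q\quad\Longleftrightarrow\quad w_0q^{-1}\leq p.
\end{equation}

\begin{lemma}\label{min-lem}
The minimal elements of the upper set $\cU_*(y)$ are the atoms of $y$.
\end{lemma}

\begin{proof}
We show by induction on length that each $v\in\cU_*(y)$ lies above an atom. This is clear if $v=1$, so write $v=v's>v'$ with $s\in S$. By induction we may assume $y\not\leq\pi(v')$. The lifting property in $\I_*$ \cite[\S3]{H2} then gives $y=s^*\circ y'\circ s$ for some $y'\in\I_*$ with $y'<y$ and $y'\leq\pi(v')$. If $a\leq v'$ is an atom of $y'$, then $a\circ s\leq v$ is an atom of $y$.
\end{proof}

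For $y\in\I_*$ define $\theta_y:V\to V$ by $\theta_y\alpha=(y\alpha)^*$. This is an isometric involution, and the set of real roots is $\Phi_y=\{\beta\in\Phi:\theta_y\beta=-\beta\}$. The group $W_y$ commutes with $\theta_y$ and so preserves $\Phi_y$. Positive real roots are inversions of $y$, so $\Phi_y$ is a finite root system. We give $W_y$ the Coxeter structure determined by $\Phi_y\cap\Phi^+$.

\begin{lemma}\label{real-lem}
Let $a\in\cA_*(y)$ and $k=\dim\ker(\theta_y+1)-\dim\ker(\theta_1+1)$. Then $2\ellhat(y)=\ell(y)+k$, and there is a saturated chain $a=a_0>a_1>\dots>a_k=a'$ with $a_{r-1}^{-1}a_r\in W_y$ for all $r$ and $y=\overline{a'}a$.
\end{lemma}

\begin{proof}
Take a reduced word $a=s_1\cdots s_n$ and let $y_j=\pi(s_1\cdots s_j)$. Writing $s=s_j$, each step is of one of two kinds \cite[\S3]{H2}:
\begin{itemize}
\item $y_j=s^*y_{j-1}s$, the length grows by two, and $\theta_{y_j}=s\theta_{y_{j-1}}s$;
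\item $y_j=y_{j-1}s=s^*y_{j-1}$, the length grows by one, $\theta_{y_{j-1}}$ fixes $\alpha_s$, and $\theta_{y_j}=\theta_{y_{j-1}}s$.
\end{itemize}
So there are $k$ steps $i_1<\dots<i_k$ of the second kind, and $\ell(y)=2n-k$. In both cases $s\Phi_{y_{j-1}}\subset\Phi_{y_j}$, and in the second $\alpha_s\in\Phi_{y_j}$. Hence $\beta_r=s_n\cdots s_{i_r+1}\alpha_{s_{i_r}}$ is real for $y$.

Form $a_r$ by omitting the letters $i_1,\dots,i_r$ from our word, and $b_r$ by omitting the letters $i_{r+1},\dots,i_k$. Then $y=\overline{a_r}b_r$. This expression has $\ell(y)$ letters, so $\ell(a_r)=n-r$. Finally, $a_r=a_{r-1}t_{\beta_r}$ and $b_k=a$.
\end{proof}

The \emph{label} of a Bruhat cover $u\lessdot ut_\alpha$ is the root $\alpha\in\Phi^+$. For $u\leq w$, let $\Lambda(u,w)$ be the set of labels of the covers $u\lessdot v$ with $v\leq w$. We use two results of Dyer.
\begin{itemize}
\item For any reflection order, $[u,w]$ has a unique maximal chain with increasing labels, and this chain is lexicographically first \cite{D2}. Its first label is therefore the least element of $\Lambda(u,w)$.
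\item The four labels in an interval of length two lie in a plane \cite[Lemma 3.1]{D1}.
\end{itemize}

Let $g$ be a linear functional on $V$. Ordering $\Phi^+$ by $g/\hgt$, with ties broken lexicographically by the coordinates of $\alpha/\hgt(\alpha)$, gives a reflection order. We call it \emph{adapted} to $g$. Say that $[u,v]$ is \emph{flat} if $g$ vanishes on all of its labels. It suffices to check this on one maximal chain, since any two maximal chains are connected by changes inside intervals of length two. A \emph{summit} of $[u,w]$ is an element $m\in[u,w]$ such that $[u,m]$ is flat and $g>0$ on $\Lambda(m,w)$.

\begin{lemma}\label{flat-lem}
The interval $[u,w]$ has a summit if and only if $g\geq0$ on $\Lambda(u,w)$. In this case the summit $m$ is unique, and for $v\in[u,w]$ the interval $[u,v]$ is flat if and only if $v\leq m$.
\end{lemma}

\begin{proof}
Use an adapted order. If $m$ is a summit, then the increasing chains of $[u,m]$ and $[m,w]$ join to form that of $[u,w]$. Hence $m$ is unique and $g\geq0$ on $\Lambda(u,w)$. Conversely, if $g\geq0$ on $\Lambda(u,w)$, then following the increasing chain for as long as $g$ vanishes leads to a summit.

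Suppose $g\geq0$ on $\Lambda(u,w)$ and $u\lessdot v\leq w$ is a flat cover. We claim that $g\geq0$ on $\Lambda(v,w)$. Otherwise some cover $v\lessdot z\leq w$ has $g<0$. The other chain $u\lessdot v'\lessdot z$ is then increasing and lexicographically first, which forces $g=0$ on the label of $u\lessdot v'$. But now $g$ vanishes on the plane containing the labels of $[u,z]$, a contradiction.

By induction, $[v,w]$ has a summit whenever $[u,v]$ is flat. That element is also a summit of $[u,w]$, so $v\leq m$. The converse is clear.
\end{proof}

\section{Spheres}\label{sphere-sect}

Let $W^+$ be the Coxeter group obtained from $W$ by adding a generator $x=x^*$ with $m(x,s)=\infty$ for all $s\in S$. For $p,q\in W$ set
\[ \langle p,q\rangle=\bar p\,x\,q\in W^+. \]
Since $W^+$ is a free product, this element determines $p$ and $q$ and has length $\ell(p)+\ell(q)+1$. By the subword property, the elements below it are
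\begin{equation}\label{below-eq}
\langle p',q'\rangle\text{ with }p'\leq p\text{ and }q'\leq q,\qquad\text{and}\qquad z\in W\text{ with }z\leq\bar p\circ q.
\end{equation}
The element $\langle p,q\rangle$ is a twisted involution exactly when $p=q$. Also $\langle v,v\rangle=\pi(xv)$ has length $2\ell(v)+1$, so $\ellhat(\langle v,v\rangle)=\ell(v)+1$.

\begin{proof}[Proof of Theorem~\ref{sphere-thm}]
Let $w\in\cU_*(y)$. By \eqref{below-eq}, the open interval $(y,\langle w,w\rangle)$ in $\I_*(W^+)$ is the disjoint union of $\{z\in\I_*:y<z\leq\pi(w)\}$ and a copy of the poset
\[ L(w)=\{v\in\cU_*(y):v<w\}. \]
By Theorem~\ref{hultman-thm}, this interval is a PL sphere of dimension $\ell(w)-\ellhat(y)-1$. If $\pi(w)=y$, then the first part is empty and $L(w)=\{v\in\cB_*(y):v<w\}$. This proves the first claim in (a). The second is Bj\"orner's characterization of face posets \cite{Bj}.

If $\pi(w)>y$, then the first part is a cone, so $L(w)$ is acyclic by Alexander duality. Now let $w\in\cU_*(y)$ be arbitrary. Start with the cone $\{v\in\cU_*(y):v\leq w\}$ and delete the elements $v$ with $\pi(v)>y$ in order of decreasing length. When $v$ is deleted its link is the acyclic complex $L(v)$, so the homology never changes. This proves (b).
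\end{proof}

For a finite Coxeter group $W$ define
\[ \cH(W)=\{v\in W:w_0v\leq v\}. \]
Let $\diamond$ denote conjugation by $w_0$. By \eqref{w0-eq},
\begin{equation}\label{H-eq}
\cH(W)=\cB_\diamond(w_0)=\cU_\diamond(w_0)\qquad\text{and}\qquad\cH(W)^{-1}=\cU_\id(w_0).
\end{equation}
By Lemmas~\ref{min-lem} and~\ref{real-lem}, the minimal elements of $\cH(W)$ all have length
\begin{equation}\label{minlength-eq}
\tfrac12\left(\ell(w_0)+\dim\ker(w_0+1)\right).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{square-cor}]
One has $\sigma_u\sigma_v\neq0$ if and only if the Richardson variety $X^u\cap w_0X^v$ is nonempty, that is, $u\leq w_0v$. So $\cJ=w_0\cH(W)$ is a lower set, dual to $\cB_\diamond(w_0)$. Like any lower set in Bruhat order, it becomes the face poset of a regular CW complex after removing $1$ \cite{Bj}. Now apply Theorems~\ref{sphere-thm} and~\ref{main-thm} with $*=\diamond$ and $y=w=w_0$.
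\end{proof}

\begin{proof}[Proof of Corollary~\ref{cm-cor}]
We use a filtration in the spirit of \cite{Kn}. Recall that Schubert varieties are Cohen--Macaulay and that intersections of unions of Schubert varieties are reduced \cite{BK}. For an upper set $T\subset W$, let $\cO(T)$ be the structure sheaf of the reduced union $\bigcup_{v\in T}X^v$. Put $T_v=\{w:w\geq v\}$ and $\cB^i=\{v\in\cB_*(y):\ell(v)=\ellhat(y)+i\}$. Each upper set $Z$ gives a complex
\[ C(Z):\quad 0\to\cO(\cU_*(y)\cap Z)\to\bigoplus_{v\in\cB^0}\cO(T_v\cap Z)\to\bigoplus_{v\in\cB^1}\cO(T_v\cap Z)\to\cdots \]
whose maps are restrictions multiplied by the incidence numbers of the CW complex $\cB_*(y)$.

Let $w$ be minimal in $Z$ and put $Z'=Z\setminus\{w\}$. The surjection $\cO(T\cap Z)\to\cO(T\cap Z')$ is an isomorphism if $w\notin T$. If $w\in T$, its kernel is the ideal sheaf $I_w$ of the boundary of $X^w$. So the kernel of $C(Z)\to C(Z')$ is zero if $w\notin\cU_*(y)$. Otherwise it is $I_w$ tensored with the augmented cellular cochain complex of $\{v\in\cB_*(y):v\leq w\}$, which is exact by Theorem~\ref{sphere-thm}(b).

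By induction on $|Z|$, the complex $C(W)$ is exact. This is the required sequence. At a closed point of $Y$, the stalk of $\mathcal C^i$ is zero or has depth $\dim Y-i$. The depth lemma then shows that $\cO_Y$ has depth $\dim Y$.
\end{proof}

\section{Sweeps}\label{sweep-sect}

Let $\cU$ be an upper set in a Coxeter group, all of whose minimal elements have the same length.

\begin{definition}
A \emph{sweep} of $\cU$ is a total order on its minimal elements, together with a linear functional $f_a$ on $V$ for each minimal element $a$, such that for all $w\geq a$,
\[ a\text{ is the first minimal element below }w\quad\Longleftrightarrow\quad f_a>0\text{ on }\Lambda(a,w). \]
\end{definition}

\begin{proposition}\label{cl-prop}
If $\cU$ has a sweep and $w\in\cU$, then $\{\hat0\}\cup\{v\in\cU:v\leq w\}$ is graded and CL-shellable.
\end{proposition}

\begin{proof}
Gradedness is clear. List the minimal elements as $a_1,\dots,a_r$ in the order of the sweep, and give $\hat0\lessdot a_i$ the label $i$. On chains through $a_i$, label the other covers using a reflection order adapted to $f_{a_i}$. Replace the finitely many roots that occur by real numbers in an order-preserving way, so that roots with $f_{a_i}\leq0$ become negative and the others exceed $r$.

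Rooted intervals not containing $\hat0$ satisfy the CL-condition of \cite{BW} by Dyer's theorem. The interval $[\hat0,v]$ has at most one increasing chain through $a_i$, and has one exactly when $a_i\leq v$ and $f_{a_i}>0$ on $\Lambda(a_i,v)$. This happens only for the first $a_i$ below $v$, and the resulting chain is lexicographically first.
\end{proof}

\begin{lemma}\label{ops-lem}
If $\cU$ and $\cU'$ have sweeps, then so do $\cU^{-1}$ and $\cU\times\cU'$.
\end{lemma}

\begin{proof}
Since $\Lambda(a^{-1},w^{-1})=a\Lambda(a,w)$, for $\cU^{-1}$ we may take $f_{a^{-1}}(\alpha)=f_a(a^{-1}\alpha)$. For the product, use the lexicographic order and $f_{(a,a')}=f_a\oplus f_{a'}$.
\end{proof}

Fix $y\in\I_*$. Call a functional $\lambda$ on $V$ \emph{admissible} if it is $\theta_y$-invariant and $\Phi\cap\ker\lambda=\Phi_y$. Given such a functional, define
\[ h(v)=\sum_{\alpha\in\Phi^+\cap v^{-1}\Phi^-}\lambda(\alpha). \]
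The next lemma shows that an atom satisfying a local condition minimizes $h$ globally.

\begin{lemma}\label{key-lem}
Let $\lambda$ be admissible and let $a\leq w$ with $a\in\cA_*(y)$. Assume $\lambda\geq0$ on $\Lambda(a,w)$, and let $m$ be the summit of $[a,w]$ with respect to $\lambda$.
\begin{enumerate}
\item[(a)] We have $\lambda\geq0$ on $\Lambda(y,\pi(w))$.
\item[(b)] Every atom $b\leq w$ of $y$ has $h(b)\geq h(a)$. Equality holds if and only if $b\leq m$, and then $[b,m]$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a'$ be as in Lemma~\ref{real-lem}, and put $\mu(\alpha)=\lambda(a^{-1}\alpha)$. Since $\lambda$ is $W_y$-invariant, we also have $\mu(\alpha)=\lambda(a'^{-1}\alpha)$. From $\theta_y\alpha=a'^{-1}(a\alpha)^*$ and the $\theta_y$-invariance of $\lambda$, it follows that $\mu$ is $*$-invariant.

Extend $\mu$ to the geometric representation of $W^+$ by $\mu(\alpha_x)=0$, so that $\mu$ is invariant under both $*$ and $x$. Define $g(\alpha)=\mu(a\alpha)$. Then $g$ extends $\lambda$, and $g(\alpha)=\mu(q\alpha)$ for all $q\in aW_y$. We will apply Lemma~\ref{flat-lem} to $g$ and the ordinary Bruhat interval $[y,\langle w,w\rangle]$ in $W^+$.

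Let $p,q\in aW_y$. A cover $\langle p,q\rangle\lessdot\langle p,qt_\alpha\rangle$ has label $\alpha$. A cover $\langle p,q\rangle\lessdot\langle pt_\alpha,q\rangle$ has label $q^{-1}x(p\alpha)^*$, on which $g$ takes the value $\mu(x(p\alpha)^*)=\mu(p\alpha)$. In both cases the value of $g$ is $\lambda(\alpha)$.

Next, let $b$ be any atom of $y$, with $b'$ as in Lemma~\ref{real-lem}. Then $y\lessdot\langle b',b\rangle$ is a cover with label $b^{-1}\alpha_x$. As $s\alpha_x=\alpha_x+2\alpha_s$ for all $s\in S$, this root is $\alpha_x$ plus twice the sum of $\Phi^+\cap b^{-1}\Phi^-$. Since $g(a^{-1}\alpha_x)=0$, we get
\begin{equation}\label{h-eq}
g(b^{-1}\alpha_x)=2h(b)-2h(a).
\end{equation}

These computations show that
\[ y<\langle a',a\rangle\leq\langle a,a\rangle\leq\langle a,m\rangle\leq\langle m,m\rangle \]
refines to a saturated chain on whose labels $g$ vanishes, and that $g>0$ on $\Lambda(\langle m,m\rangle,\langle w,w\rangle)$. Thus $\langle m,m\rangle$ is a summit, and $g\geq0$ on $\Lambda(y,\langle w,w\rangle)$. This gives (a) and, by \eqref{h-eq}, the inequality in (b).

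By Lemma~\ref{flat-lem}, equality holds exactly when $\langle b',b\rangle\leq\langle m,m\rangle$, that is, when $b\leq m$. In that case $q\mapsto\langle b',q\rangle$ embeds $[b,m]$ in the flat interval $[y,\langle m,m\rangle]$ and preserves labels.
\end{proof}

\begin{theorem}\label{reduction-thm}
If $\cH(W_y)$ has a sweep, then so does $\cU_*(y)$.
\end{theorem}

\begin{proof}
The invariant functional $\alpha\mapsto\hgt(\alpha+\theta_y\alpha)$ is positive on the labels of the finitely many upper covers of $y$ in $W$. A generic invariant perturbation $\lambda$ keeps this property, and is admissible because $\Phi$ is countable.

\emph{Step 1.} We claim that an atom $a\leq w$ minimizes $h$ among the atoms below $w$ if and only if $\lambda\geq0$ on $\Lambda(a,w)$. One direction is Lemma~\ref{key-lem}(b). For the other, suppose $\lambda<0$ on the label of a cover $a\lessdot v\leq w$, and apply Lemma~\ref{key-lem} to $-\lambda$ and $[a,v]$. Part (a) forces $\pi(v)=y$. By Theorem~\ref{sphere-thm} there is a second atom $b<v$, and part (b) gives $h(b)<h(a)$.

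\emph{Step 2.} Consider a coset $cW_y$ containing an atom $a=cu$, where $c$ has minimal length in the coset. Then $c(\Phi_y\cap\Phi^+)\subset\Phi^+$. So for a reflection $t\in W_y$ and $v\in W_y$, we have $cv<cvt$ in $W$ if and only if $v<vt$ in $W_y$. In particular $v\mapsto cv$ is order-preserving.

Write $a'=cu'$, so that $u'\leq u$ in $W_y$ by Lemma~\ref{real-lem}. For real $\beta$ we have $a'\beta=-(a\beta)^*$, so $u'\beta$ and $u\beta$ have opposite signs. Hence $u'=w_yu$, where $w_y$ is the longest element of $W_y$. Thus $u\in\cH(W_y)$.

Conversely, let $v\in\cH(W_y)$. The identity $\theta_y\alpha=(cw_yu)^{-1}(cu\alpha)^*$ remains true with $v$ in place of $u$, because $\theta_y$ commutes with $W_y$. Therefore $y=\overline{cw_yv}\cdot cv\leq\pi(cv)$. We have shown
\begin{equation}\label{coset-eq}
\cA_*(y)\cap cW_y\subset c\,\cH(W_y)\subset\cU_*(y).
\end{equation}
It follows that $u$ is a minimal element of $\cH(W_y)$.

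\emph{Step 3.} Assume $w\geq a$ and $\lambda\geq0$ on $\Lambda(a,w)$, and write the summit as $m=cz$ with $z\in W_y$. By Lemma~\ref{key-lem}, the minimizers of $h$ below $w$ are the atoms $b\leq m$, and all labels in each such $[b,m]$ are real. So $b=cv$ for a minimal element $v\leq z$ of $\cH(W_y)$, and multiplication by $c$ is a label-preserving isomorphism from the interval $[v,z]$ of $W_y$ onto $[b,m]$.

Every minimal element $v\leq z$ of $\cH(W_y)$ arises in this way. Indeed, by \eqref{coset-eq} there is an atom $b=cv_1$ with $b\leq cv\leq m$. The isomorphism just described gives $v_1\leq v$, so $v_1=v$.

\emph{Step 4.} Order the atoms first by $h$, then by their cosets in any fixed manner, and finally by the sweep of $\cH(W_y)$. For $a=cu$, extend $f_u$ arbitrarily to $V$ and let $f_a=\lambda+\epsilon f_u$. Take $\epsilon>0$ so small that $f_a$ and $\lambda$ have the same sign on every non-real label of an upper cover of $a$.

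By Steps 1 and 3, the atom $a$ is first below $w$ exactly when $\lambda\geq0$ on $\Lambda(a,w)$ and $f_u>0$ on $\Lambda(a,m)$. By Lemma~\ref{flat-lem}, the latter set is $\Lambda(a,w)\cap\ker\lambda$. The condition is therefore equivalent to $f_a>0$ on $\Lambda(a,w)$.
\end{proof}

\section{Cosets}\label{coset-sect}

Theorem~\ref{reduction-thm} gives no information when $\theta_y=-1$. To handle this case we cut $\cH(W)$ into parabolic cosets. After inversion, each piece will be a set $\cU_\id(y)$ in a smaller group.

In this section $W$ is finite, $K=S\setminus\{s_0\}$ for some $s_0\in S$, and $w_K$ is the longest element of $W_K$. Let $W^K$ be the set of minimal representatives of $W/W_K$. The existence of the maximum in the next lemma is known (see \cite{OR}); we include the proof because we need its recursion.

\begin{lemma}\label{max-lem}
If $p\leq q$ in $W^K$, then $\{u\in W_K:pu\leq q\}$ has a maximum $M=M(p,q)$. For $u,v\in W_K$, one has $pu\leq qv$ if and only if $u\leq M\circ v$.
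\end{lemma}

\begin{proof}
We have $M(1,1)=1$. If $s\in S$ and $sq<q$, then $sq\in W^K$, and the lifting property gives
\begin{equation}\label{rec-eq}
M(p,q)=\begin{cases}
M(sp,sq)&\text{if }sp<p,\\
M(p,sq)&\text{if }p<sp\in W^K,\\
t\circ M(p,sq)&\text{if }sp=pt\text{ with }t\in K.
\end{cases}
\end{equation}
The second claim follows by induction on $\ell(v)$, since $qv=q\circ v$.
\end{proof}

\begin{lemma}\label{fiber-lem}
Suppose $q\in W^K$ and $qW_K$ meets $\cH(W)$. Then $p=w_0qw_K$ lies in $W^K$ and satisfies $p\leq q$. The element $y_q=M(p,q)^{-1}w_K$ is an involution in $W_K$, and
\[ \cH(W)\cap qW_K=q\cdot\cU_\id(y_q)^{-1}, \]
where $\cU_\id(y_q)$ is computed in $W_K$.
\end{lemma}

\begin{proof}
Multiplication by $w_0$ reverses Bruhat order and projection to $W^K$ preserves it, which gives the claims about $p$. Write $M=M(p,q)$. For $u\in W_K$, Lemma~\ref{max-lem} and \eqref{w0-eq} show that
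\[ u\leq M\iff w_0q\leq w_0pu\iff pw_K\leq qw_Ku\iff M\circ(w_Ku)=w_K\iff w_Ku^{-1}w_K\leq M. \]
Hence $M=w_KM^{-1}w_K$, which says that $y_q^2=1$. Similarly, for $v\in W_K$,
\[ w_0qv\leq qv\iff w_Kv\leq M\circ v\iff M\circ v\circ v^{-1}=w_K\iff y_q\leq v\circ v^{-1}.\qedhere \]
\end{proof}

Thus all minimal elements of $\cH(W)\cap qW_K$ have the same length $\ell(q)+\ellhat(y_q)$. Call the coset \emph{good} if it contains a minimal element of $\cH(W)$. In that case every minimal element of $\cH(W)\cap qW_K$ is minimal in $\cH(W)$.

\begin{proposition}\label{good-prop}
Assume that $\cU_\id(y)$ has a sweep for every involution $y\in W_K$. List the good cosets so that larger ones in Bruhat order come earlier. Suppose that either
\begin{enumerate}
\item[(a)] every coset meeting $\cH(W)$ is good; or
\item[(b)] the first good coset contains just one minimal element $a_1$ of $\cH(W)$, and every element of $\cH(W)$ outside the good cosets lies above $a_1$.
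\end{enumerate}
Then $\cH(W)$ has a sweep.
\end{proposition}

\begin{proof}
Order the minimal elements first by their cosets, and then by the sweeps of the sets $\cU_\id(y_q)^{-1}$, which exist by Lemma~\ref{ops-lem}. Let $\kappa(\alpha)$ be the coefficient of $\alpha_{s_0}$ in $\alpha$. For a minimal element $a=qv$, extend $f_v$ to $V$ and put $f_a=f_v-C\kappa$. Choose $C$ so large that $f_a<0$ on all roots with $\kappa>0$.

Let $w\geq a$. Lemma~\ref{flat-lem} with $g=-\kappa$ shows that $\kappa$ vanishes on $\Lambda(a,w)$ if and only if $w\in aW_K$. So $f_a>0$ on $\Lambda(a,w)$ exactly when $w\in aW_K$ and $a$ is the first minimal element of that coset below $w$.

If $wW_K$ is good, then it contains a minimal element below $w$, and it precedes the coset of any other such element. The sweep condition therefore holds for $w$, which settles case (a). In case (b), if $wW_K$ is not good, then no $a\leq w$ has $f_a>0$ on $\Lambda(a,w)$, while the first minimal element below $w$ is $a_1$. Replacing $f_{a_1}$ by $\hgt$ gives a sweep.
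\end{proof}

Now suppose $W$ is the Weyl group of an irreducible crystallographic root system with a minuscule coweight $\omega$, so that $\langle\alpha,\omega\rangle\in\{-1,0,1\}$ for all roots $\alpha$. Let $W_K$ be the stabilizer of $\omega$. For the rest of the section, roots refer to this crystallographic system.

\begin{lemma}\label{minuscule-lem}
If $p\leq q$ in $W^K$ and $M=M(p,q)$, then there are pairwise orthogonal positive roots $\beta_1,\dots,\beta_k$ with $\langle\beta_i,q\omega\rangle=-1$ such that
\[ q=t_{\beta_1}\cdots t_{\beta_k}\,pM\qquad\text{and}\qquad\ell(q)=\ell(pM)+k. \]
\end{lemma}

\begin{proof}
We use induction on $\ell(q)$, the case $q=1$ being trivial. Let $s\in S$ with $q'=sq<q$, so that $\langle\alpha_s,q'\omega\rangle=1$. If $sp<p$, then apply $s$ to the roots obtained for $(sp,q')$. None of them equals $\alpha_s$, so they remain positive.

Otherwise $p\leq q'$. Let $M'=M(p,q')$ and let $\beta_1,\dots,\beta_k$ be the roots for $(p,q')$. We have $\langle\alpha_s,\beta_i^\vee\rangle\leq0$, since otherwise $\alpha_s-\beta_i$ would be a root pairing to $2$ with $q'\omega$. Moreover $p\omega=q'\omega+\sum_i\beta_i^\vee$, so
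\[ \sum_i\langle\alpha_s,\beta_i^\vee\rangle=\langle\alpha_s,p\omega\rangle-1. \]
If $sp\in W^K$, then this sum is $0$ and $M=M'$. The roots $\beta_1,\dots,\beta_k,\alpha_s$ then have the required properties.

If $sp=pt$ with $t\in K$, then the sum is $-1$, so $t_{\beta_1}\cdots t_{\beta_k}\alpha_s=\alpha_s+\beta_j$ for some $j$. This positive root pairs to $0$ with $q'\omega$. Since $q'\in W^K$, the root $(pM')^{-1}\alpha_s=q'^{-1}(\alpha_s+\beta_j)$ is positive. Hence $spM'>pM'$, and \eqref{rec-eq} gives $pM=spM'$. The roots $s\beta_1,\dots,s\beta_k$ then have the required properties.
\end{proof}

\begin{corollary}\label{minuscule-cor}
If in addition $w_0=-1$, then every coset of $W_K$ meeting $\cH(W)$ is good.
\end{corollary}

\begin{proof}
Let $n=|S|$, and use the notation of Lemmas~\ref{fiber-lem} and~\ref{minuscule-lem}. As $qw_K=-p$ on $V$, we have
\[ Mw_K=-p^{-1}t_{\beta_1}\cdots t_{\beta_k}p. \]
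This element is conjugate to $y_q=w_KM$, so $\dim\ker(y_q+1)=n-k$. By Lemma~\ref{real-lem},
\begin{align*}
2\ell(q)+2\ellhat(y_q)&=2\ell(q)+\ell(w_K)-\ell(M)+n-k\\
&=\ell(q)+\ell(p)+\ell(w_K)+n=\ell(w_0)+n.
\end{align*}
The coset therefore contains an element of $\cH(W)$ of the minimal length \eqref{minlength-eq}.
\end{proof}

\section{Proof of Theorem~\ref{main-thm}}\label{proof-sect}

One non-crystallographic group needs a separate check.

\begin{lemma}\label{h3-lem}
Let $W$ have type $H_3$, with $S=\{a,b,c\}$ and $m(a,b)=2$, $m(a,c)=3$, $m(b,c)=5$. Then condition (b) of Proposition~\ref{good-prop} holds for $K=\{b,c\}$.
\end{lemma}

\begin{proof}
We work in the lower set $\cJ=w_0\cH(W)=\{u:u\leq w_0u\}$, whose maximal elements have length $6$. Multiplication by $w_0=-1$ fixes no coset of $W_K$, and changes the length of a minimal representative from $i$ to $10-i$. So $\cJ$ can only meet the cosets of
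\[ 1<a<ca<bca<cbca. \]
Using $w_0=(cab)^5$ and $w_0w_K=acbcabcbca$, we find the following three elements of length $6$, written in the form $W^K\cdot W_K$:
\[
\begin{array}{l|l}
u&w_0u\\ \hline
u_1=ca\cdot bcbc&abcabcbca\\
u_2=bca\cdot cbc=abcabc&cabcabcab\\
u_3=cbca\cdot cb=cabcab&abcabcabc
\end{array}
\]
All three lie in $\cJ$ by the subword property. On the other hand $acbcb\notin\cJ$, since its only reduced word is not a subword of $w_0\cdot acbcb=cbcabcbcac$.

It follows that every element of $\cJ\cap aW_K$ lies below $abcbc<u_1$. Also $w_K=cbcbc<u_1$. Finally, $ca\cdot cbcb$ lies above $acbcb$, so $u_1$ is the only maximal element of $\cJ$ in its coset. Condition (b) thus holds with $a_1=w_0u_1$.
\end{proof}

\begin{proposition}\label{finite-prop}
If $W$ is finite and has no component of type $E_8$, $F_4$, or $H_4$, then $\cH(W)$ has a sweep.
\end{proposition}

\begin{proof}
The hypothesis passes to reflection subgroups, and we argue by induction on the rank. By Lemma~\ref{ops-lem} we may assume $W$ is irreducible. In rank at most one, $\cH(W)$ is a single element. In rank two it has two minimal elements, both of which lie below all of its other elements. We may then use the functionals $\hgt$ and $-\hgt$.

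If $w_0\neq-1$, then for $*=\id$ and $y=w_0$ the group $W_y$ has smaller rank than $W$. So $\cU_\id(w_0)$ has a sweep by induction and Theorem~\ref{reduction-thm}. By \eqref{H-eq} and Lemma~\ref{ops-lem}, so does $\cH(W)$.

If $w_0=-1$ and the rank is at least three, then $W$ has type $B_n$, $D_{2n}$, $E_7$, or $H_3$. By induction and Theorem~\ref{reduction-thm}, the set $\cU_\id(y)$ has a sweep for every involution $y$ in a proper parabolic subgroup. The first three types have a minuscule coweight, so Corollary~\ref{minuscule-cor} applies to them. Lemma~\ref{h3-lem} applies to the last. In each case Proposition~\ref{good-prop} provides a sweep.
\end{proof}

Under the hypothesis of Theorem~\ref{main-thm}, Proposition~\ref{finite-prop} gives a sweep of $\cH(W_y)$. Theorem~\ref{reduction-thm} turns it into a sweep of $\cU_*(y)$, and Proposition~\ref{cl-prop} completes the proof. \qed

\end{document}
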